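\documentclass[11pt,letterpaper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\RO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\mfr}[1]{\mathfrak{#1}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

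\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{algo}[thm]{Algorithm}
\numberwithin{equation}{section}

\begin{document}

\title[The Pyasetskii involution for reductive groups]{The Pyasetskii involution on local Langlands parameters of arbitrary reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Pyasetskii involution for every quasi-split connected reductive group over a non-Archimedean local field. It is the permutation in the Bruhat decomposition of a matrix given by a closed formula in the roots. Hazeltine and Lo had treated $\Sp_{2n}$, $\SO_{2n+1}$ and $\RO_{2n}$. For all classical types we also give a closed formula on multi-segments, which extends that of Knight and Zelevinsky to bad parity, and a recursion whose length does not depend on the multiplicities. A sign rule separates the parameters of $\SO_{2n}$ that share a multi-segment.
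\end{abstract}

\maketitle

\section{Introduction}

Fix a non-Archimedean local field $F$, with Weil group $W_F$, and a quasi-split connected reductive group $G$ over $F$. The $L$-parameters of $G$ with a given infinitesimal parameter $\lambda\colon W_F\to{}^LG$ form a finite set $\Phi_\lambda(G)$. They correspond to the orbits of the centralizer $H_\lambda\subseteq G^\vee$ of $\lambda$ on a vector space $V_\lambda$, the Vogan variety (\cite{Vog93,CFMMX22}). Passing from an orbit to its conormal bundle, and from there to an orbit in the dual space (\cite{Pya75}), defines the \emph{Pyasetskii involution} $\phi\mapsto\widehat\phi$. It extends the exchange of the two copies of $\SL_2$ in an Arthur parameter. It is also expected to describe how the Aubert--Zelevinsky involution permutes ABV-packets; see \cite[\S10.3.4]{CFMMX22}, and \cite{AO26} for unipotent representations.

For $\GL_n$, the involution is computed by an algorithm of M{\oe}glin and Waldspurger \cite{MW86} and by a closed formula of Knight and Zelevinsky \cite{KZ96}. Hazeltine and Lo \cite[Theorem 1.1]{HL26} computed it for $\Sp_{2n}$, $\SO_{2n+1}$ and $\RO_{2n}$: one runs the algorithm of Lanard and M\'inguez \cite{LM25} on the parts of bad parity, and that of M{\oe}glin and Waldspurger on the rest. Their method uses ranks in the standard representation, and these do not separate the parameters of $\SO_{2n}$. For general $G$ they characterize $\widehat\phi$ up to a weak equivalence, by maximizing ranks over a commutant (\cite[\S2.4]{HL26}). The duality has also been tabulated for spherical representations by Shunin \cite{Shu25}.

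In this paper we compute the involution for every $G$. Put
\begin{equation}\label{eq j}
\fj_k:=\{x\in\mfr g^\vee\mid \Ad(\lambda(w))x=|w|^kx\ \text{ for all } w\in W_F\},\qquad \fj:=\bigoplus_{k\in\Z}\fj_k .
\end{equation}
Then $\fj$ is a graded reductive Lie algebra, $\fj_1=V_\lambda$, and $\fj_0$ is the Lie algebra of $H:=H_\lambda^\circ$. It suffices to compute the involution $C\mapsto\widehat C$ on $H$-orbits, and this can be done one simple factor of $\fj$ at a time (Lemma \ref{lem reduction}).

Let $\mfr t$ be a Cartan subalgebra of $\fj_0$ and let $\chi\in\mfr t$ be the grading element. Write $R_k$ for the set of roots in $\fj_k$ and $\mathsf W$ for the Weyl group of $R_0$. An $H$-orbit $C\subseteq\fj_1$ is labelled by the $\mathsf W$-orbit of the neutral element $h_C\in\mfr t$ of an $\mfr{sl}_2$-triple. These labels, and the dimensions of the orbits, can be read off from the roots (\S\ref{sec orbits}). Fix $z\in\BC\setminus\Z$, for instance $z=\frac12$. For $\nu\in\mfr t$ define
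\begin{equation}\label{eq Psi}
\Psi_C(\nu):=\sum_{h\in \mathsf W h_C}\ 
\prod_{\substack{\alpha\in R_1\\ \alpha(h)\ge2}}\alpha(\nu)
\prod_{\substack{\alpha\in R_1\\ \alpha(h)\le1}}\bigl(z-\alpha(\nu)\bigr)
\prod_{\substack{\beta\in R_0\\ \beta(h)>0}}\frac{z-\beta(\nu)}{\beta(\nu)} .
\end{equation}
The poles cancel, so that $\Psi_C$ is a polynomial (Proposition \ref{prop Psi}).

\begin{thm}\label{thm general}
Let $G$ and $\lambda$ be arbitrary. List the $H$-orbits $C_1,\dots,C_N$ in $V_\lambda$ by weakly increasing dimension, and set
\[ M:=\bigl(\Psi_{C_p}(2\chi-h_{C_q})\bigr)_{1\le p,q\le N}.\]
Then $M=L\,\Pi\,L'$, where $L$ and $L'$ are invertible lower triangular matrices and $\Pi$ is the permutation matrix of the Pyasetskii involution. Consequently, if $n(p,q)$ is the rank of the submatrix of $M$ in the rows $\le p$ and the columns $\ge q$, then
\[ \widehat{C_p}=C_q\iff n(p,q)-n(p-1,q)-n(p,q+1)+n(p-1,q+1)=1 .\]
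\end{thm}

The statement and its proof do not depend on the type of $G$. They cover the exceptional groups, the triality forms, and ramified $\lambda$.

On the classical factors of $\fj$ we obtain rules that act on a single orbit. Suppose that $\fj$ is $\mfr{sl}(W)$, $\mfr{sp}(W)$ or $\mfr{so}(W)$, where $W=\bigoplus_{a\in\delta+\Z}W_a$ and $\delta\in\{0,\frac12\}$. As in \cite{HL26}, \emph{bad parity} means $\mfr{sp}(W)$ with $\delta=0$ or $\mfr{so}(W)$ with $\delta=\frac12$. The Jordan blocks of an element of $C$ define a multi-segment $\fm=\{[b_u,e_u]\}_{u\in I}$. In bad parity, we fix an involution $u\mapsto u^\vee$ of $I$ without fixed points such that $[b_{u^\vee},e_{u^\vee}]=[-e_u,-b_u]$.

Let $m_{[b,e]}$ be the multiplicity of $[b,e]$ in $\fm$, taken to be $0$ if $b>e$. For all $i,j\in\delta+\Z$, put
\[ I(i,j):=\{u\in I\mid e_u\ge i,\ b_u\le j\}.\]
Write $v<u$ if $b_v<b_u$ and $e_v<e_u$. A \emph{ladder} is a non-empty chain $u_1>\dots>u_l$ in $I$.

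\begin{defn}\label{def admissible}
Let $\CL$ be a set of pairwise disjoint ladders in $I(i,j)$. In bad parity, form a directed graph on $I$ with the following arrows:
\begin{itemize}
\item $u\to v^\vee$ whenever $v$ immediately follows $u$ in a ladder of $\CL$;
\item $u\to u^\vee$ whenever $u\in I(i,j)$ lies in no ladder of $\CL$.
\end{itemize}
We call $\CL$ \emph{admissible} if this graph has no cycle of odd length, loops included. Outside bad parity, every $\CL$ is admissible.
\end{defn}

Let $\widehat\fm$ be the multi-segment of $\widehat C$. For $i\le j$, let $\widehat r_{ij}$ be the number of its segments that contain $[i,j]$. The multiplicity of $[i,j]$ in $\widehat\fm$ is then $\widehat r_{ij}-\widehat r_{i-1,j}-\widehat r_{i,j+1}+\widehat r_{i-1,j+1}$.

\begin{thm}\label{thm classical}
In every classical type, the following hold for $i\le j$.
\begin{enumerate}
\item[(a)] With $\CL$ running over the admissible sets of ladders in $I(i,j)$,
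\[ \widehat r_{ij}=\max_{\CL}\sum_{c\in\CL}\bigl(|c|-(j-i)\bigr).\]
\item[(b)] We have $\widehat r_{ij}=|I(i,j)|-\kappa_{j-i}(i,j)$, where the integers $\kappa_k(i,j)$ are defined for all $i,j$ as follows. They vanish if $k=0$ or $I(i,j)=\emptyset$. Otherwise,
\begin{multline}\label{eq recursion}
\kappa_k(i,j)=m_{[j,i]}-\kappa_{k-1}(i+1,j-1)\\
+\max\bigl\{\kappa_k(i+1,j)+\kappa_{k-1}(i,j-1),\ \kappa_{k-1}(i+1,j)+\kappa_k(i,j-1)\bigr\},
\end{multline}
except that in bad parity the right side is rounded up to an even integer when $i+j=0$.
\end{enumerate}
\end{thm}

If the degrees of $W$ lie in a segment of length $\ell$, Part (b) finds $\widehat\fm$ in $O(\ell^3)$ arithmetic operations, however large the multiplicities are. The formulas in good parity are those for $\GL_n$, so we recover that case of \cite[Theorem 1.1]{HL26}. Combined with the bad parity case of that theorem, Part (a) gives a closed formula for the output of the Lanard--M\'inguez algorithm.

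There is one situation in which $\fm$ does not determine $C$. This is when $\fj=\mfr{so}(W)$, $\delta=0$, $W_0\ne0$, and $\fm$ has no segment of the form $[-a,a]$. Two orbits then share the multi-segment $\fm$, and we call them \emph{split}. They are distinguished by a sign $\sgn(C)$ (Definition \ref{def sign}).

\begin{thm}\label{thm sign}
If $C$ is split, then so is $\widehat C$, and
\[\sgn(\widehat C)=(-1)^{\frac12\dim W_0}\sgn(C).\]
\end{thm}

Theorems \ref{thm classical} and \ref{thm sign} give a complete combinatorial rule for $\SO_{2n}$ and for unitary, spin and similitude groups (Remark \ref{rmk classical}). For the exceptional factors of $\fj$ we do not have a rule acting on one orbit at a time. There one uses Theorem \ref{thm general}, in which only finitely many different triples $(\fj_{-1},\fj_0,\fj_1)$ occur.

We now describe the proofs and the earlier ideas on which they draw. The equivariant classes of the conormal varieties are triangular with respect to supports in $V_\lambda$, and also with respect to supports in its dual. The involution is the relative position of these two filtrations. We detect the first by restricting to stabilizers, as in the interpolation method of Feh\'er and Rim\'anyi \cite{FR18}. We generate the second from resolutions of orbit closures. On the side of representations, Ciubotaru and Okada \cite{CO26} view microlocal packets as a quasi-canonical basis of stable distributions. We have not compared the two approaches in detail, and we claim no priority for the use of triangularity itself. The contribution of Theorem \ref{thm general} is the explicit matrix $M$, which requires no input from perverse sheaves or representations.

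For $\GL_n$, Theorem \ref{thm classical}(a) is a form of the result of \cite{KZ96}. Our proof combines Gansner's computation of generic Jordan types \cite{Gan81} with the cancellation of odd cycles in minors of alternating matrices, which is familiar from matching theory (see \cite{CG97}). Without the rounding, \eqref{eq recursion} is Fomin's local rule for the Robinson--Schensted--Knuth correspondence. The geometry of that correspondence is developed in \cite{Ste88,vL00,Ros12}, and in \cite{Tra99} for symmetric subgroups acting on complete flags. Special rules along a diagonal also appear in bijective proofs of the Littlewood identities (see \cite{SA24}).

The paper is organized as follows. In \S\ref{sec Vogan} we pass from $L$-parameters to graded Lie algebras, and in \S\ref{sec general} we prove Theorem \ref{thm general}. In \S\ref{sec reduction} we reduce the classical types to a problem on generic self-adjoint matrices. The two parts of Theorem \ref{thm classical} are proved in \S\ref{sec closed} and \S\ref{sec recursion}, and Theorem \ref{thm sign} in \S\ref{sec sign}.

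\section{Vogan varieties and graded Lie algebras}\label{sec Vogan}

\subsection{The graded Lie algebra}
The construction \eqref{eq j} is a version of the unramification in \cite[\S5]{CFMMX22}. Let $\Gamma$ be the Zariski closure of the image of $w\mapsto(\Ad\lambda(w),|w|)$ in $\GL(\mfr g^\vee)\times\BC^\times$. Inertia has finite image and Frobenius acts semisimply, so $\Gamma^\circ$ is a torus. The projection $\Gamma\to\BC^\times$ is onto, and $\fj$ is the fixed algebra of its kernel. Hence $\fj$ is the Lie algebra of a reductive subgroup of $G^\vee$.

Homogeneous elements of non-zero degree are nilpotent, so the center of $\fj$ lies in $\fj_0$. The grading is therefore given by $\ad\chi$ for a unique $\chi\in[\fj,\fj]$. We fix a maximal torus $T$ of $H$. Its Lie algebra $\mfr t$ contains $\chi$ and is a Cartan subalgebra of $\fj$. Let $R=\bigsqcup_kR_k$ be the root system. We write $V=\fj_1$ and $V^*=\fj_{-1}$; these spaces are dual under the Killing form.

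\subsection{Orbits}\label{sec orbits}
We recall the graded Jacobson--Morozov theory (\cite{Vin87}). The group $H$ has finitely many orbits on $V$. Each $x\in V$ belongs to an $\mfr{sl}_2$-triple $(x,h,y)\in\fj_1\times\fj_0\times\fj_{-1}$, and the $H$-orbit of any one member determines that of the triple. For each orbit $C$ we choose a triple $(x_C,h_C,y_C)$ with $x_C\in C$ and $h_C\in\mfr t$. The \emph{transpose} of $C$ is ${}^tC:=H\cdot y_C$. A Chevalley anti-involution $\tau$ of $\fj$ that fixes $\mfr t$ pointwise gives a triple $(\tau y_C,h_C,\tau x_C)$, so ${}^tC=\tau(C)$.

Let $(x,h,y)$ be such a triple. A superscript such as $h\le1$ denotes the sum of the corresponding eigenspaces of $h$. By the representation theory of $\mfr{sl}_2$,
\begin{equation}\label{eq sl2}
[\fj_0,x]\supseteq\fj_1^{h\ge1},\qquad [\fj_0^{h\le0},y]=\fj_{-1}^{h\le-2},\qquad [\fj_1^{h\le1},y]=\fj_0^{h\le-1}.
\end{equation}
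The centralizer of $y$ in $\fj$ lies in $\fj^{h\le0}$. The stabilizer of $y$ in $H$ lies in the parabolic subgroup with Lie algebra $\fj_0^{h\le0}$. In particular,
\begin{equation}\label{eq dim}
\dim C=\dim{}^tC=\#\{\alpha\in R_1\mid\alpha(h_C)\ge2\}+\#\{\beta\in R_0\mid\beta(h_C)>0\}.
\end{equation}

The next lemma is a graded form of the Bala--Carter classification. We include it to show that the input of Theorem \ref{thm general} is determined by the graded root system.

\begin{lemma}\label{lem list}
Let $R'$ run over the intersections of $R$ with linear subspaces such that $|R'\cap R_1|=|R'\cap R_0|+\rank R'$. Let $h_{R'}$ be the element of the span of the coroots of $R'$ with $\alpha(h_{R'})=2\alpha(\chi)$ for all $\alpha\in R'$. Up to $\mathsf W$, the $h_{R'}$ are exactly the $h_C$.
\end{lemma}
\begin{proof}
Let $\mfr l'$ be the semisimple subalgebra with root system $R'$, and take $x$ in the dense orbit of $\mfr l'_1$. Since $\dim\mfr l'_0=\dim\mfr l'_1$, the centralizer of $x$ in $\mfr l'_0$ is zero. Complete $x$ to a graded triple $(x,h,y)$ in $\mfr l'$. Then $h_{R'}-h$ centralizes $x$, so $h_{R'}=h$.

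Conversely, let $(x,h,y)$ be a graded triple and let $\mfr s$ be a Cartan subalgebra of its centralizer in $\fj_0$. Then $\mfr s$ contains $2\chi-h$, and we may assume that $\mfr s+\BC h\subseteq\mfr t$. On the centralizer $\mfr l$ of $\mfr s$ in $\fj$, the element $h$ acts as $2\chi$. Thus $\ad x\colon\mfr l_0\to\mfr l_1$ is onto. Its kernel is the centralizer of the triple in $\mfr l_0$, which is $\mfr s$. It follows that $\mfr s$ is the center of $\mfr l$ and that the root system $R'$ of $\mfr l$ satisfies the condition. Finally, $h=[x,y]\in[\mfr l,\mfr l]$ gives $h=h_{R'}$.
\end{proof}

\subsection{Pyasetskii involution}
Let $\Lambda:=\{(x,y)\in V\times V^*\mid[x,y]=0\}$. Its part $\Lambda_C$ over an orbit $C\subseteq V$ is the conormal bundle of $C$. Likewise, its part $\Lambda^*_{{}^tC}$ over ${}^tC\subseteq V^*$ is the conormal bundle of ${}^tC$. These bundles all have dimension $\dim V$, so the closures in either family are the irreducible components of $\Lambda$. The orbit $\widehat C$ is defined by the first of the equalities
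\begin{equation}\label{eq def}
\overline{\Lambda_C}=\overline{\Lambda^*_{{}^t\widehat C}},\qquad \overline{\Lambda^*_{{}^tC}}=\overline{\Lambda_{\widehat C}} .
\end{equation}
The second follows by applying $(x,y)\mapsto(\tau y,\tau x)$. For $x\in C$, a generic $y\in V^*$ with $[x,y]=0$ thus lies in ${}^t\widehat C$. The same definition, applied to the $H_\lambda$-orbit $C_\phi$ attached to $\phi\in\Phi_\lambda(G)$, gives $C_{\widehat\phi}$.

\begin{lemma}\label{lem reduction}
Let $C$ be any $H$-orbit in $C_\phi$. Then $C_{\widehat\phi}=H_\lambda\cdot\widehat C$. Moreover, $C$ is a product of orbits in the simple factors of $\fj$, and $\widehat C$ is the product of their duals.
\end{lemma}
\begin{proof}
The group $H_\lambda$ preserves $\Lambda$ and permutes the graded triples. The first assertion follows by taking the union of the finitely many $H_\lambda$-translates of \eqref{eq def}. The simple factors of $\fj$ are graded, and $H$ acts through the product of the connected degree zero subgroups of their adjoint groups. Hence orbits and their conormal bundles are products.
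\end{proof}

\begin{remark}\label{rmk classical}
Let $G$ be a unitary, symplectic, special orthogonal, spin or similitude group. Up to its center, $\mfr g^\vee$ consists of the skew elements of a semisimple associative algebra with involution, on which $\Gamma$ acts. The fixed algebra of a reductive group of automorphisms is again such an algebra. Hence all simple factors of $\fj$ are classical.
\end{remark}

\section{The general case}\label{sec general}

Let $\BT:=T\times\BC^\times$ act on $V\times V^*$, with $\BC^\times$ scaling $V^*$ only. We use $\BT$-equivariant Chow groups and the localization formula (\cite{EG98a,EG98b}). The class of a $\BT$-stable closed subvariety $Z\subseteq V\times V^*$ is a polynomial $[Z]$ in $(\nu,z)\in\mfr t\oplus\BC$. For a linear subspace, it is the product of the weights on the quotient. The weights of $V$ are the $\alpha\in R_1$, and those of $V^*$ are the $z-\alpha$. We put
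\[\Theta_C:=[\overline{\Lambda_C}],\qquad \nu_C:=2\chi-h_C,\]
and we always evaluate at our fixed $z\notin\Z$.

\subsection{Two triangularity properties}

\begin{lemma}\label{lem Theta}
We have $\Theta_C(\nu_D)=0$ unless $D\subseteq\overline C$, and $\Theta_C(\nu_C)\neq0$.
\end{lemma}
\begin{proof}
Since $[\nu_D,x_D]=0$, the element $(\nu_D,z)$ lies in the Lie algebra of a subtorus of $\BT$ that fixes the point $(x_D,0)$. We may compute $\Theta_C(\nu_D)$ by restricting to this subtorus and pulling back to this point. If $D\not\subseteq\overline C$, the point lies outside $\overline{\Lambda_C}$, and the result is $0$.

If $D=C$, the point is a smooth point of $\overline{\Lambda_C}$. The result is then the determinant of $(\nu_C,z)$ on the normal space
\[ V/[\fj_0,x_C]\ \oplus\ V^*/[\fj_0,x_C]^\perp .\]
By \eqref{eq sl2}, the eigenvalues of $h_C$ on the first summand are at most $0$, so those of $\nu_C$ are at least $2$. The eigenvalues on the second summand lie in $z+\Z$. Hence the determinant is non-zero.
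\end{proof}

\begin{prop}\label{prop Psi}
There are integers $c_{C,D}$ such that
\[ \Psi_C=\Theta_{\widehat C}+\sum_{\dim D<\dim C}c_{C,D}\,\Theta_{\widehat D}.\]
In particular, $\Psi_C$ is a polynomial.
\end{prop}
\begin{proof}
Write $h=h_C$ and $y=y_C$. Let $P\subseteq H$ be the parabolic subgroup with Lie algebra $\fj_0^{h\le0}$. It preserves the spaces
\[ A:=\fj_1^{h\le1},\qquad B:=\fj_{-1}^{h\le-2},\qquad \mfr u:=\fj_0^{h\le-1}.\]
We have $[A,B]\subseteq\mfr u$, $\dim A+\dim B=\dim V$ and $\dim\mfr u=\dim H/P$. Consider the proper map
\[\pi\colon X:=H\times_P(A\times B)\longrightarrow V\times V^* .\]
Let $\mathcal U$ be the pullback to $X$ of the bundle $H\times_P\mfr u$, with $\BC^\times$ scaling its fibers. The Lie bracket is a $\BT$-equivariant section of $\mathcal U$, and its zero set is $\pi^{-1}(\Lambda)$. We compute $\gamma:=\pi_*(c_{\mathrm{top}}(\mathcal U)\cap[X])$ in two ways.

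First, $X$ is a subbundle of $H/P\times V\times V^*$. So $\gamma$ is the integral over $H/P$ of the Euler class of the homogeneous bundle with fiber $V/A\oplus V^*/B\oplus\mfr u$. The fixed points of $T$ in $H/P$ correspond to the elements $h'\in\mathsf Wh$. At such a point, the three summands have the weights
\[ \alpha\ \ (\alpha(h')\ge2),\qquad z-\alpha\ \ (\alpha(h')\le1),\qquad z-\beta\ \ (\beta(h')>0),\]
where $\alpha\in R_1$ and $\beta\in R_0$. The tangent weights are the $\beta$ with $\beta(h')>0$. The localization formula gives $\gamma=\Psi_C$.

Second, $c_{\mathrm{top}}(\mathcal U)\cap[X]$ is the image of the localized top Chern class of our section (\cite[\S14.1]{Ful98}). This is a class of dimension $\dim X-\dim\mfr u=\dim V$ on $\pi^{-1}(\Lambda)$. By \eqref{eq sl2}, the orbit $P\cdot y$ is dense in $B$. So $\pi$ maps $\pi^{-1}(\Lambda)$ into
\[ \Lambda':=\Lambda\cap(V\times\overline{{}^tC})=\bigcup_{{}^tD\subseteq\overline{{}^tC}}\overline{\Lambda^*_{{}^tD}} .\]
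This variety has pure dimension $\dim V$, and its equivariant Chow group in that dimension is freely generated by its irreducible components. By \eqref{eq def}, we obtain $\gamma=\sum_D c_{C,D}\Theta_{\widehat D}$ with integer coefficients, where $D=C$ or $\dim D<\dim C$.

It remains to find $c_{C,C}$, which can be done over the open subset $\Lambda^*_{{}^tC}$ of $\Lambda'$. The stabilizer of $y$ lies in $P$, so the dense orbit of $H\times_PB$ maps isomorphically onto ${}^tC$. The other orbits have smaller dimension and do not map to ${}^tC$. Hence the part of $X$ over ${}^tC$ is a vector bundle on ${}^tC$ with fiber $A$ at $y$. On this fiber, the section is the linear map $[\,\cdot\,,y]\colon A\to\mfr u$. It is onto by \eqref{eq sl2}, and its kernel is the whole centralizer of $y$ in $V$. Over ${}^tC$, the section is therefore transverse to zero, and $\pi$ identifies its zero scheme with $\Lambda^*_{{}^tC}$. Thus $c_{C,C}=1$.
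\end{proof}

\subsection{\texorpdfstring{Proof of Theorem \ref{thm general}}{Proof of the general theorem}}
Put $L':=(\Theta_{C_p}(\nu_{C_q}))_{p,q}$. By Lemma \ref{lem Theta} and our ordering of the orbits, $L'$ is invertible and lower triangular. We have $\Pi L'=(\Theta_{\widehat{C_p}}(\nu_{C_q}))_{p,q}$. Proposition \ref{prop Psi} then gives $M=L\Pi L'$ with $L$ lower unitriangular.

Multiplication on either side by an invertible lower triangular matrix preserves the rank of the submatrix in the rows $\le p$ and the columns $\ge q$. Therefore
\[ n(p,q)=\#\{(p',q')\mid p'\le p,\ q'\ge q,\ \widehat{C_{p'}}=C_{q'}\},\]
and the last assertion of the theorem follows. \qed

\medskip
In practice, one finds $\Pi$ by elimination.

\begin{algo}\label{algo general}\
\begin{enumerate}
\item[Step 1:] List the $h_C$ by Lemma \ref{lem list}, and order them by \eqref{eq dim}.
\item[Step 2:] Compute $M$. If a denominator of \eqref{eq Psi} vanishes at $\nu$, evaluate the sum at $\nu+t\xi$ for a regular $\xi\in\mfr t$, and then set $t=0$.
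\item[Step 3:] Treat the rows from top to bottom. As long as the last non-zero entry of the current row is in the same column as the last non-zero entry of an earlier row, cancel it by subtracting a multiple of that row.
\item[Step 4:] If the last non-zero entry of row $p$ is now in column $q$, then $\widehat{C_p}=C_q$.
\end{enumerate}
\end{algo}

Indeed, Step 3 preserves the ranks $n(p,q)$, and at its end these ranks count the last non-zero entries.

\begin{exmp}
Take $\fj$ of type $\mathrm G_2$, with $R_0=\{\pm\beta\}$ and $R_1=\{\alpha+k\beta\mid0\le k\le3\}$. Then $V$ is the space of binary cubics. There are four orbits, and the values of their $h_C$ on $R_1$ are $(0,0,0,0)$, $(-1,0,1,2)$, $(0,1,2,3)$ and $(2,2,2,2)$. The matrix $M$ is
{\small
\[\begin{pmatrix}
(z-2)^4& z(z-1)(z-2)(z-3)& z(z^2-1)(z-2)& z^4\\
(z-2)^2(3z^2-4z+8)& 3z(z-1)^2(z-2)& z(z^2-1)(3z-4)& 3z^4\\
8(z-2)(z^2-z+2)& 6z(z-1)^2& 2z(z^2-1)&0\\
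16&0&0&0
\end{pmatrix}.\]}%
After Step 3, the second row ends with $2z(z^2-1)$ in column $3$, and the third row ends with $6z(z-1)$ in column $2$. So $\widehat{C_p}=C_{5-p}$. This recovers the duality between the twisted cubic and the discriminant.
\end{exmp}

\section{Reduction for classical types}\label{sec reduction}

A grading of a classical simple Lie algebra comes from the eigenspaces of $\chi$ in the standard representation, up to a shift in type $\mathrm A$. For $\mfr{sl}(U)$, we shift the degrees of $U$ so that they become positive integers. Then $\mfr{gl}(U)$ and $\mfr{so}(U\oplus U^*)$ agree in the degrees $-1$, $0$ and $1$. The sets $I(i,j)$ with $i\ge1$ also agree. Hence it suffices to prove Theorem \ref{thm classical} for $\mfr{so}(W)$ and $\mfr{sp}(W)$.

Thus let $W$ carry a non-degenerate $\epsilon$-symmetric form that pairs $W_a$ with $W_{-a}$. Put $\eta:=(-1)^{2\delta}\epsilon$, so that bad parity means $\eta=-1$. The orbits on $V$ of the group $\widetilde H$ of all graded isometries are classified by their multi-segments. These are invariant under $[b,e]\mapsto[-e,-b]$, and if $\eta=-1$ each segment $[-a,a]$ has even multiplicity (see \cite[Theorem 8.1]{GGP12} and \cite[\S\S3, 7]{HL26}). When $\eta=1$, we choose an involution $u\mapsto u^\vee$ of $I$ that lifts this symmetry and fixes the indices of the segments $[-a,a]$.

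Let $E$ be the vector space with basis $\{\ve_u\}_{u\in I}$. Choose an $\eta$-symmetric form $\omega$ on $E$ with $\omega(\ve_u,\ve_v)=\pm1$ if $v=u^\vee$, and $\omega(\ve_u,\ve_v)=0$ otherwise. We may take $W_a$ to have the basis $\{\ve_u(a)\mid b_u\le a\le e_u\}$, with the form and the element $x\in C$ given by
\begin{equation}\label{eq model}
\langle\ve_u(a),\ve_v(-a)\rangle=(-1)^{a-\delta}\omega(\ve_u,\ve_v),\qquad x\,\ve_u(a)=\ve_u(a+1).
\end{equation}
On the right side of such formulas, $\ve_u(a)$ means $0$ if $a\notin[b_u,e_u]$. This form is $\epsilon$-symmetric, and $x$ is skew-adjoint with multi-segment $\fm$.

For $Y\in\End(E)$, write $Y\ve_u=\sum_vY_{vu}\ve_v$, and let $Y^*$ be the adjoint of $Y$ with respect to $\omega$. Let $Y(i,j)$ be the principal submatrix of $Y$ on $I(i,j)$. Define
\[ \CN:=\{Y\in\End(E)\mid Y=Y^*,\ \ Y_{vu}=0\text{ unless }v<u\}.\]

\begin{prop}\label{prop model}
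For generic $Y\in\CN$ and $i\le j$, we have $\widehat r_{ij}=\rank Y(i,j)^{j-i}$.
\end{prop}
\begin{proof}
To each $Y$ with $Y_{vu}=0$ unless $v<u$, attach the operator
\[ y_Y\colon\ve_u(a)\longmapsto\sum_vY_{vu}\,\ve_v(a-1).\]
The $y_Y$ are exactly the operators of degree $-1$ that commute with $x$ (\cite[Lemma II.4]{MW86}). Indeed, such an operator is determined by the images of the vectors $\ve_u(b_u)$, and the only constraint is that $x^{e_u-b_u+1}$ kills the image of $\ve_u(b_u)$.

By \eqref{eq model}, the adjoint of $y_Y$ is $-y_{Y^*}$. Hence $Y\mapsto y_Y$ maps $\CN$ onto the centralizer of $x$ in $V^*$. For generic $Y\in\CN$ we thus have $y_Y\in{}^t\widehat C$. So $\widehat r_{ij}$ is the rank of $y_Y^k\colon W_j\to W_i$, where $k=j-i$.

The entries of this map are sums of products $Y_{u_ku_{k-1}}\cdots Y_{u_1u_0}$, taken over the chains $u_0>\dots>u_k$ with $j-t\in[b_{u_t},e_{u_t}]$ for all $t$. These chains lie in $I(i,j)$. Conversely, every chain $u_0>\dots>u_k$ in $I(i,j)$ satisfies
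\[ b_{u_t}\le b_{u_0}-t\le j-t,\qquad e_{u_t}\ge e_{u_k}+k-t\ge j-t.\]
So the matrix of $y_Y^k|_{W_j}$ agrees with $Y(i,j)^k$ up to zero rows and columns.
\end{proof}

\section{The closed formula}\label{sec closed}

In this section we prove Theorem \ref{thm classical}(a). Put $n=|I(i,j)|$. Let $l_1\ge\dots\ge l_n\ge0$ be the sizes of the Jordan blocks of $Y(i,j)$ for generic $Y\in\CN$, padded with zeros.

\begin{prop}\label{prop Greene}
For $0\le s\le n$, the sum $l_1+\dots+l_s$ is the maximum of $\sum_{c\in\CL}|c|$ over the admissible sets $\CL$ of $s$ ladders in $I(i,j)$.
\end{prop}
\begin{proof}
By the theory of elementary divisors, the lowest power of $t$ that occurs in a minor of size $n-s$ of $t-Y(i,j)$ is $t^{n-l_1-\dots-l_s}$.

A term in the expansion of such a minor is given by a bijection $\sigma$ from its columns to its rows. The term vanishes unless $\sigma(u)=u$ or $\sigma(u)<u$ for each column $u$. Such a $\sigma$ divides $I(i,j)$ into fixed points and a set $\CL$ of $s$ ladders, one ending at each element that is not a column. Every set of $s$ disjoint ladders arises in this way from some minor. The degree of the term in $t$ is $n-\sum_{c\in\CL}|c|$. It remains to show that its monomial survives in the minor if and only if $\CL$ is admissible.

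Consider the $\eta$-symmetric matrix $G_{vu}:=\omega(\ve_v,(t-Y)\ve_u)$ on $I$. We have $(t-Y)_{vu}=\pm G_{v^\vee u}$, with a sign that depends only on $v$. So our minor is, up to sign, a minor of $G$. The entries $G_{u^\vee u}$ equal $\pm t$. The entries $G_{vu}$ with $v^\vee<u$ are independent coordinates on $\CN$, one for each unordered pair $\{u,v\}$, except that $G_{uu}=0$ if $\eta=-1$. All other entries vanish.

Represent the term $\sigma$ by the arrows $u\to\sigma(u)^\vee$. This is the graph of Definition \ref{def admissible}, and it is a disjoint union of directed paths and cycles. The in-degree and out-degree of each vertex are fixed by the minor. The monomial determines the underlying undirected multigraph: it records the edges that carry coordinates, and the degrees then give the number of edges $\{u,u^\vee\}$. The degrees also force the orientation of each path.

Therefore the terms with the same monomial are those obtained by reversing cycles of length at least $3$. Reversing a cycle of length $l$ preserves the sign of the permutation and multiplies the product of entries by $\eta^l$. If $\eta=1$, nothing cancels. If $\eta=-1$, the total is zero exactly when there is a loop or a longer odd cycle.
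\end{proof}

We have $\rank Y(i,j)^k=\max_s(l_1+\dots+l_s-sk)$. Theorem \ref{thm classical}(a) now follows from Propositions \ref{prop model} and \ref{prop Greene}. \qed

\section{The recursion}\label{sec recursion}

In this section, $\kappa_k(i,j)$ denotes $\dim\ker Y(i,j)^k$ for generic $Y\in\CN$. This is the minimum of that dimension over $\CN$. By Proposition \ref{prop model}, Theorem \ref{thm classical}(b) follows once we show that these numbers satisfy the stated recursion.

\subsection{A deformation lemma}
Let $\CF_a$ be the span of the $\ve_u$ with $e_u\le a$. We say that $Y$ \emph{lowers} a flag $\CF'$ if $Y\CF'_a\subseteq\CF'_{a-1}$ for all $a$. A self-adjoint $Y$ satisfies $Y_{vu}=\pm Y_{u^\vee v^\vee}$. Hence $\CN$ is the space of self-adjoint operators that lower $\CF$.

Let $\mathcal Z$ be the variety of pairs $(\CF',Y')$, where $\CF'$ is a flag with the same dimensions as $\CF$, and $Y'$ is a self-adjoint operator that lowers $\CF'$.

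\begin{lemma}\label{lem deformation}
For generic $Y\in\CN$, every point in some Zariski neighborhood of $(\CF,Y)$ in $\mathcal Z$ is conjugate under an isometry of $(E,\omega)$ to a point of $\{\CF\}\times\CN$.
\end{lemma}
\begin{proof}
The trace form identifies the cotangent space of the flag variety at $\CF'$ with the operators that lower $\CF'$. It identifies the annihilator of the Lie algebra of the isometry group with the self-adjoint operators. So $\mathcal Z$ is the union of the conormal bundles of the orbits of the isometry group.

This group is a symmetric subgroup of $\GL(E)$, so it has finitely many orbits on flags (\cite{Spr85}). Their conormal bundles are disjoint and have the same dimension. Hence a generic point of the bundle through $\{\CF\}\times\CN$ lies in the closure of none of the others. By equivariance, the same holds for a generic point of the fiber $\{\CF\}\times\CN$.
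\end{proof}

\subsection{A computation of kernels}
Fix $i$, $j$ and $k\ge1$. Since $I(i,j)^\vee=I(-j,-i)$, both $\kappa_k$ and the recursion are invariant under $(i,j)\mapsto(-j,-i)$. So we may assume that $i+j\ge0$. We may also replace $I$ by $I(i,j)\cup I(i,j)^\vee$, as this does not change the space of matrices $Y(i,j)$. Now $b_u\le j$ for all $u$. The matrix $Y(i,j)$ is thus the operator induced by $Y$ on
\[ E/\CF_{i-1}=S\oplus E'\oplus K\oplus Z,\]
where the summands are spanned by the $\ve_u$ with
\begin{align*}
S&:\ e_u>i,\ b_u=j, & E'&:\ e_u>i,\ b_u<j,\\
K&:\ e_u=i,\ b_u<j, & Z&:\ e_u=i,\ b_u=j.
\end{align*}
Here $\dim Z=m_{[j,i]}$. The only blocks of $Y(i,j)$ that can be non-zero are
\[ \sA\colon E'\to E',\qquad \sB\colon S\to E',\qquad \sC\colon E'\to K,\qquad \sD\colon S\to K.\]
The principal submatrices on $E'$, $S\oplus E'$ and $E'\oplus K$ are $Y(i+1,j-1)$, $Y(i+1,j)$ and $Y(i,j-1)$, respectively.

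Put $S_0=0$ and $K_0=0$. For $k\ge1$, define the increasing subspaces
\begin{align*}
S_k&:=\{s\in S\mid \sB s+\sA w\in\ker\sA^{k-1}\text{ for some }w\in E'\},\\
K_k&:=\{\xi\in K^*\mid \xi\,\sC\sA^{k-1}(\ker\sA^k)=0\}.
\end{align*}
For $s\in S_k$, the vector $w$ is unique modulo $\ker\sA^k$. We therefore have a pairing
\begin{equation}\label{eq pairing}
S_k\times K_k\to\BC,\qquad (s,\xi)\longmapsto
\begin{cases}\xi(\sD s+\sC w)&\text{if }k=1,\\ \xi\,\sC\sA^{k-2}(\sB s+\sA w)&\text{if }k\ge2.\end{cases}
\end{equation}
In both cases its value is $\xi(Y(i,j)^k(s+w))$. Let $d_k$ be its rank.

\begin{lemma}\label{lem kernels}
For any operator of the above block form,
\begin{align*}
\dim\ker Y(i+1,j)^k&=\dim\ker\sA^k+\dim S_k,\\
\dim\ker Y(i,j-1)^k&=\dim\ker\sA^k+\dim K_k,\\
\dim\ker Y(i,j)^k&=\dim Z+\dim\ker\sA^k+\dim S_k+\dim K_k-d_k.
\end{align*}
\end{lemma}
\begin{proof}
The kernel $Q$ of $Y(i+1,j)^k$ is an extension of $S_k$ by $\ker\sA^k$. This gives the first formula. The second holds because $K_k$ is dual to the cokernel of $\sC\sA^{k-1}\colon\ker\sA^k\to K$.

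For the third, $\ker Y(i,j)^k$ is the direct sum of $K\oplus Z$ and the kernel of $Y(i,j)^k\colon Q\to K$. The cokernel of the latter map is the cokernel of the map $S_k\to K_k^*$ defined by \eqref{eq pairing}. It has dimension $\dim K_k-d_k$.
\end{proof}

\begin{prop}\label{prop d}
For generic $Y\in\CN$, we have
\[ d_k=\min\{\dim S_k/S_{k-1},\ \dim K_k/K_{k-1}\},\]
except that this number is rounded down to an even integer if $\eta=-1$ and $i+j=0$.
\end{prop}
\begin{proof}
If $i+j=0$, then $\omega$ is non-degenerate on $E'$ and identifies $K^*$ with $S$. The block $\sC$ is then adjoint to $\sB$. Since $(\ker\sA^k)^\perp=\im\sA^k$, the subspace $K_k$ is identified with $S_k$.

\emph{The case $k=1$.} Adding to $Y$ a suitable element of $\CN$ changes $\sD$ and no other block. By Lemma \ref{lem kernels}, a generic $Y$ maximizes $d_1$ among these changes. If $i+j>0$, the block $\sD$ is arbitrary, because its adjoint has image in $\CF_{-j}\subseteq\CF_{i-1}$. So every pairing of $S_1$ with $K_1$ occurs. If $i+j=0$, the pairing is the $\eta$-symmetric form $\omega(s'+w',Y(s+w))$ on $S_1$, and varying $\sD$ adds an arbitrary $\eta$-symmetric form to it. In each case, the maximal rank is the one stated.

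\emph{The case $k\ge2$.} Consider the multiplicity space of the Jordan blocks of $\sA$ of size $k-1$,
\[ J:=\ker\sA^{k-1}/(\ker\sA^{k-2}+\sA\ker\sA^k).\]
The map $s\mapsto\sB s+\sA w$ identifies $S_k/S_{k-1}$ with a subspace $U\subseteq J$. The map $\xi\mapsto\xi\,\sC\sA^{k-2}$ identifies $K_k/K_{k-1}$ with a subspace $U'\subseteq J^*$. By \eqref{eq pairing}, $d_k$ is the rank of the natural pairing of $U$ with $U'$.

If $i+j=0$, then $(v',v)\mapsto\omega(v',\sA^{k-2}v)$ is a non-degenerate $\eta$-symmetric form on $J$. It carries $U$ to $U'$, so $d_k$ is the rank of its restriction to $U$.

In all cases, the number in the proposition is the largest value of the relevant rank over the $\GL(J)$-translates of $U$, and a generic translate attains it. The centralizer of $\sA$ in $\GL(E')$ is connected and maps onto $\GL(J)$. Hence it suffices to show that the rank for $gU$ is at most $d_k$ for all $g$ in a Zariski neighborhood of $1$ in this centralizer.

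Extend $g$ to $E$ by the identity on the other basis vectors. Extend $\theta:=(g-1)\sB\colon S\to E'$ to $E$ by zero. We claim that the self-adjoint operator
\[ Y_g:=Y+\theta+\theta^*\]
lowers the flag $g\CF$. The operator $\theta^*$ kills $\CF_{-j}$ and has image in $\CF_{-j}\subseteq\CF_i$, so it lowers $\CF$. The operator $\theta$ kills $\CF_i$, and $g$ is the identity on $\CF_i$. This proves the claim for the steps $a\le i$. On $E/\CF_i=S\oplus E'$, the operator $Y_g$ acts as $gYg^{-1}$. This proves the claim for $a>i$.

Thus $(g\CF,Y_g)\in\mathcal Z$, and $g\CF_{i-1}=\CF_{i-1}$. By Lemma \ref{lem deformation}, for $g$ near $1$ the operator induced by $Y_g$ on $E/\CF_{i-1}$ is conjugate to $Y'(i,j)$ for some $Y'\in\CN$. The kernel of its $k$-th power therefore has dimension at least $\kappa_k(i,j)$.

The blocks of this operator are $(\sA,g\sB,\sC,\sD)$ if $i+j>0$, and $(\sA,g\sB,\sC g^*,\sD)$ if $i+j=0$. The spaces $S_k$ and $K_k$ are unchanged, while $U$ is replaced by $gU$. By Lemma \ref{lem kernels}, the rank for $gU$ is at most $d_k$.
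\end{proof}

\subsection{\texorpdfstring{Proof of Theorem \ref{thm classical}(b)}{Proof of the recursion}}
Lemma \ref{lem kernels} gives
\begin{align*}
\kappa_k(i,j)&=m_{[j,i]}+\kappa_k(i+1,j)+\kappa_k(i,j-1)-\kappa_k(i+1,j-1)-d_k,\\
\dim S_k&=\kappa_k(i+1,j)-\kappa_k(i+1,j-1),\\
\dim K_k&=\kappa_k(i,j-1)-\kappa_k(i+1,j-1).
\end{align*}
Substituting the minimum from Proposition \ref{prop d} for $d_k$ yields \eqref{eq recursion}.

If $\eta=-1$ and $i+j=0$, the rounding of $d_k$ makes $\kappa_k(i,j)$ exceed the right side of \eqref{eq recursion} by $0$ or $1$. In this case $\kappa_k(i,j)$ is even, since it is the nullity of the alternating form $\omega(\cdot,Y^k\cdot)$ on the even-dimensional space $E$. So it is obtained by rounding up. \qed

\begin{exmp}
Take $\fm=\{[-1,0],[0,0],[0,0],[0,1]\}$ for $\mfr{sp}_6$. Then $\kappa_1(1,0)=\kappa_1(0,-1)=\kappa_1(1,1)=1$. For $\kappa_1(0,0)$, the right side of \eqref{eq recursion} is $3$, which is rounded up to $4$. Hence $\kappa_1(0,1)=4$ and $\widehat r_{01}=0$, so $\widehat C$ is the zero orbit. Without rounding we get $\widehat r_{01}=1$, the value for $\GL_6$. Both answers agree with \cite[Example 3.6]{HL26}.
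\end{exmp}

\section{The even orthogonal case}\label{sec sign}

The group $\widetilde H$ is connected unless $\epsilon=1$, $\delta=0$ and $W_0\neq0$, which we now assume. Then
\[\widetilde H=\RO(W_0)\times\prod_{a>0}\GL(W_a),\]
and the $H$-orbits are the orbits of its identity component. In the model \eqref{eq model}, the element $x$ lies in a triple whose neutral element $h$ acts on $\ve_u(a)$ by $2a-b_u-e_u$.

Suppose that $\fm$ contains a segment $[-a,a]$. The isometry that is $-1$ on this Jordan block and $1$ on the others fixes $x$ and has determinant $-1$ on $W_0$. So the $\widetilde H$-orbit of $x$ is a single $H$-orbit.

Otherwise, $h$ is invertible on $W_0$. Then $\dim W_0$ is even, and $W_0^{h>0}$ is a maximal isotropic subspace. Such subspaces form two $\SO(W_0)$-orbits, which $\RO(W_0)$ exchanges. So the $\widetilde H$-orbit of $x$ consists of two $H$-orbits.

\begin{defn}\label{def sign}
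Label the two families of maximal isotropic subspaces of $W_0$ by $+1$ and $-1$. For a split orbit $C$, let $\sgn(C)$ be the label of $W_0^{h_C>0}$.
\end{defn}

Let $C$ be split, and let $W^-$ be the span of the $\ve_u(a)$ with $b_u+e_u<0$. This is a maximal isotropic subspace of $W$, and $W_0^-=W_0^{h>0}$. Let $y$ be a generic element of the centralizer of $x$ in $V^*$. The description of this centralizer in \S\ref{sec reduction} shows that $y$ preserves $W^-$.

\begin{lemma}\label{lem isotropic}
For every integer $a\ge1$, we have $y^a(W_a)\cap\ker y^a\subseteq W_0^-$.
\end{lemma}
\begin{proof}
Put $U:=y^a(W_a)$, $U^-:=U\cap W^-$ and $\rho:=\dim U/U^-$. Then $\rho$ is the rank of $y^a\colon(W/W^-)_a\to(W/W^-)_0$. The adjoint of this map is $\pm y^a\colon W_0^-\to W^-_{-a}$, so $\dim y^a(U^-)\le\rho$. Consequently,
\begin{equation}\label{eq 2rho}
\widehat r_{-a,a}=\dim y^a(U)=\dim y^a(U^-)+\dim\frac{U}{U^-+(U\cap\ker y^a)}\le2\rho .
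\end{equation}
Equality forces $U\cap\ker y^a\subseteq U^-$. So it suffices to show that $\widehat r_{-a,a}\ge2\rho$.

On $W/W^-$, the operator $y$ commutes with $x$, whose segments there are indexed by $I^+:=\{u\mid b_u+e_u>0\}$. Thus $\rho$ is at most the corresponding rank for a generic element of the commutant in $\mfr{gl}(W/W^-)$. By Theorem \ref{thm classical}(a) in type $\mathrm A$, there is a set $\CL$ of disjoint ladders in $I^+\cap I(0,a)$ with $\sum_{c\in\CL}(|c|-a)\ge\rho$.

We have $u>u^\vee$ for every $u\in I^+$. Each ladder $u_1>\dots>u_l$ of $\CL$ therefore extends to a ladder
\[ u_1>\dots>u_l>u_l^\vee>\dots>u_1^\vee\]
in $I(-a,a)$, and these ladders are disjoint. Since the parity is good, Theorem \ref{thm classical}(a) gives $\widehat r_{-a,a}\ge\sum_{c\in\CL}(2|c|-2a)\ge2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sign}]
The involution commutes with $\widetilde H$. An orbit is split exactly when it is not $\widetilde H$-stable. Hence $\widehat C$ is split.

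Since $y\in{}^t\widehat C$, there is a graded triple $(x',h',y)$ with $x'\in\widehat C$. Decompose $W$ into graded irreducible modules for this triple. The space $W_0^{h'<0}$ is spanned by the degree zero vectors of those summands whose segment $[b,e]$ satisfies $b\le0\le e$ and $b+e>0$. Such a vector lies in $y^e(W_e)$, and it is killed by $y^e$ because $-e<b$. Lemma \ref{lem isotropic} and a comparison of dimensions give
\[ W_0^{h'<0}=W_0^{h>0}.\]
Thus $W_0^{h'>0}$ and $W_0^{h>0}$ are complementary maximal isotropic subspaces. They belong to the same family if and only if $\frac12\dim W_0$ is even.
\end{proof}

\begin{exmp}
Let $G$ be the split group $\SO_{4n}$, and let $\fm$ consist of $n$ copies of each of $[-1,0]$ and $[0,1]$. Theorem \ref{thm classical} gives $\widehat\fm=\fm$, so the corresponding parameter of $\RO_{4n}$ is fixed by the involution. Two parameters of $\SO_{4n}$ lie over it. By Theorem \ref{thm sign}, they are both fixed if $n$ is even, and they are exchanged if $n$ is odd.
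\end{exmp}

\begin{thebibliography}{CFMMX22}

\bibitem[AO26]{AO26} J. Antor and E. Okada, \emph{A microlocal description of Aubert--Zelevinsky duality on unipotent $L$-parameters}, arXiv:2605.06180.

\bibitem[CO26]{CO26} D. Ciubotaru and E. Okada, \emph{Microlocal Arthur packets as a quasi-canonical basis of stable distributions}, arXiv:2610.16931.

\bibitem[CFMMX22]{CFMMX22} C. Cunningham, A. Fiori, A. Moussaoui, J. Mracek and B. Xu, \emph{Arthur packets for $p$-adic groups by way of microlocal vanishing cycles of perverse sheaves, with examples}, Mem. Amer. Math. Soc. \textbf{276} (2022).

\bibitem[CG97]{CG97} W. H. Cunningham and J. F. Geelen, \emph{The optimal path-matching problem}, Combinatorica \textbf{17} (1997).

\bibitem[EG98a]{EG98a} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998).

\bibitem[EG98b]{EG98b} D. Edidin and W. Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. \textbf{120} (1998).

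\bibitem[FR18]{FR18} L. M. Feh\'er and R. Rim\'anyi, \emph{Chern--Schwartz--MacPherson classes of degeneracy loci}, Geom. Topol. \textbf{22} (2018).

\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GGP12]{GGP12} W. T. Gan, B. H. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque \textbf{346} (2012).

\bibitem[Gan81]{Gan81} E. R. Gansner, \emph{Acyclic digraphs, Young tableaux and nilpotent matrices}, SIAM J. Algebraic Discrete Methods \textbf{2} (1981).

\bibitem[HL26]{HL26} A. Hazeltine and C.-H. Lo, \emph{Algorithms on the Pyasetskii involution on local Langlands parameters of classical groups}, arXiv:2604.11049.

\bibitem[KZ96]{KZ96} H. Knight and A. Zelevinsky, \emph{Representations of quivers of type $A$ and the multisegment duality}, Adv. Math. \textbf{117} (1996).

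\bibitem[LM25]{LM25} T. Lanard and A. M\'inguez, \emph{An algorithm for Aubert--Zelevinsky duality \`a la M{\oe}glin--Waldspurger}, arXiv:2509.13231.

\bibitem[vL00]{vL00} M. A. A. van Leeuwen, \emph{Flag varieties and interpretations of Young tableau algorithms}, J. Algebra \textbf{224} (2000).

\bibitem[MW86]{MW86} C. M{\oe}glin and J.-L. Waldspurger, \emph{Sur l'involution de Zelevinski}, J. Reine Angew. Math. \textbf{372} (1986).

\bibitem[Pya75]{Pya75} V. S. Pyasetskii, \emph{Linear Lie groups acting with finitely many orbits}, Funct. Anal. Appl. \textbf{9} (1975).

\bibitem[Ros12]{Ros12} D. Rosso, \emph{Classic and mirabolic Robinson--Schensted--Knuth correspondence for partial flags}, Canad. J. Math. \textbf{64} (2012).

\bibitem[SA24]{SA24} F. Schreier-Aigner, \emph{Growth diagram proofs for the Littlewood identities}, arXiv:2404.04014.

\bibitem[Shu25]{Shu25} D. Shunin, \emph{Orbits of spherical representations and Pyasetskii duality}, arXiv:2504.04125.

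\bibitem[Spr85]{Spr85} T. A. Springer, \emph{Some results on algebraic groups with involutions}, Adv. Stud. Pure Math. \textbf{6} (1985).

\bibitem[Ste88]{Ste88} R. Steinberg, \emph{An occurrence of the Robinson--Schensted correspondence}, J. Algebra \textbf{113} (1988).

\bibitem[Tra99]{Tra99} P. E. Trapa, \emph{Generalized Robinson--Schensted algorithms for real groups}, Internat. Math. Res. Notices (1999).

\bibitem[Vin87]{Vin87} E. B. Vinberg, \emph{Classification of homogeneous nilpotent elements of a semisimple graded Lie algebra}, Selecta Math. Soviet. \textbf{6} (1987).

\bibitem[Vog93]{Vog93} D. A. Vogan, Jr., \emph{The local Langlands conjecture}, Contemp. Math. \textbf{145} (1993).

\end{thebibliography}

\end{document}
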